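\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\id}{\mathrm{id}}

\title{A short construction of self-dual Murre decompositions\\
  for fibred $3$- and $4$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $X$ be a smooth projective variety of dimension at most $4$ over
  any field, fibred over a base of dimension at most $2$ by varieties
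  with trivial Chow group of zero-cycles. Vial showed that $X$ has a
  self-dual Murre decomposition and satisfies the motivic Lefschetz
  conjecture. We give a short proof of this theorem. The motive of $X$
  is a direct summand of a sum of three twisted motives of varieties
  of dimension at most $2$. The grading of that sum yields one
  self-correspondence of $X$, and all the Chow--K\"unneth projectors
  are obtained from it by Lagrange interpolation.
\end{abstract}

\section*{Introduction}

All Chow groups and motives below have rational coefficients. The
homology of a smooth projective variety $X$ of dimension $d$ is
graded, and it satisfies Poincar\'e duality and the hard Lefschetz
theorem. Grothendieck's standard conjectures \cite{Kleiman} ask that
the projectors of the grading and the inverses of the Lefschetz
isomorphisms be algebraic. Murre \cite{Murre1} asked further that the
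grading exist modulo rational equivalence and control the Chow groups.
Three of his four conjectures concern us.\medskip

(A) The diagonal is a sum of mutually orthogonal idempotents
$\pi_0,\ldots,\pi_{2d}\in\CH_d(X\times X)$, where $\pi_i$ acts on
homology as the projector onto $H_i(X)$.

(B) The action of $\pi_i$ on $\CH_l(X)$ is zero unless
$2l\leq i\leq d+l$.

(D) A class in $\CH_l(X)$ is killed by $\pi_{2l}$ if and only if it is
homologically trivial.\medskip

A family as in (A) is a \emph{Chow--K\"unneth decomposition}. It is a
\emph{Murre decomposition} if it satisfies (B) and (D), and it is
\emph{self-dual} if ${}^t\pi_i=\pi_{2d-i}$ for all $i$. Write $L$ for
the correspondence which intersects with the hyperplane class. We say
that the decomposition satisfies the \emph{motivic Lefschetz
conjecture} if
$$\pi_i\circ L^{d-i}\circ\pi_{2d-i}:
(X,\pi_{2d-i},0)\longrightarrow(X,\pi_i,d-i)$$
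is an isomorphism of Chow motives for every $i<d$. The inverses are
then algebraic cycles, so the Lefschetz standard conjecture holds
for~$X$.

Fix a field $k$ and an algebraically closed extension $\Omega$ of
infinite transcendence degree over $k$. Our purpose is to reprove the
main theorem of \cite{Vial}.

\begin{maintheorem}[Vial]\label{main}
  Let $X$ and $S$ be irreducible smooth projective varieties over $k$
  with $\dim X\leq4$ and $\dim S\leq2$. Suppose that there is a
  dominant morphism $f:X\to S$ such that $\CH_0(F)=\Q$ for a general
  fibre $F$ of $f_\Omega$. Then $X$ admits a self-dual Murre
  decomposition, defined over $k$, which satisfies the motivic
  Lefschetz conjecture. In particular $X$ satisfies the Lefschetz
  standard conjecture.
\end{maintheorem}

Murre decompositions were first constructed for surfaces by Murre
\cite{Murre}, and for conic fibrations over surfaces by del Angel and
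M\"uller-Stach \cite{dAMS}. The proof in \cite{Vial} builds the
projectors one at a time, from the motive of $S$ with its
transcendental part and from the point and Albanese projectors of an
auxiliary motive. It then establishes a list of orthogonality
relations, runs a non-commutative Gram--Schmidt process, and follows
the effect of that process on Chow groups and on Lefschetz maps.
Threefolds and fourfolds are treated separately, and the case
$\dim S\leq1$ is taken from \cite{Vial2,Vial3}. The splitting theorem
of \cite{VialFib} later gave a quicker route to Murre decompositions
of fibrations. For self-duality together with the motivic Lefschetz
conjecture, the arguments known to us are those of \cite{Vial} and of
its sequel \cite{VialQuad}, which also orthogonalises projectors.

Here is the plan of our proof. In section \ref{geom} we compose a
decomposition of the diagonal with its transpose, and find that
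$\h(X)$ is a direct summand of
$$N=\h(S)\oplus\h(S)(d-\dim S)\oplus\h(Z)(1),\qquad \dim Z=d-2.$$
Murre's theorem on surfaces grades $N$ by weights, and we check in
section \ref{surf} that no morphism lowers the weight. Let $\theta_N$
be multiplication by $i$ in weight $i$, and let $\theta_0$ be the
composite $\h(X)\to N\xrightarrow{\theta_N}N\to\h(X)$. We show in
section \ref{CK} that
$$\pi_i=\prod_{j\neq i}\frac{\theta-j}{i-j},\qquad\text{where}\quad
\theta=d+\tfrac12(\theta_0-{}^t\theta_0),$$
defines a self-dual Chow--K\"unneth decomposition whose $i$-th piece
is a direct summand of the $i$-th piece of $N$. This one formula
replaces the individual constructions, the orthogonality relations and
the Gram--Schmidt process, for all dimensions of $X$ and $S$ at once.
The Lefschetz isomorphisms are deduced in section \ref{Lef}, and (B)
and (D) in section \ref{BD}. Besides basic facts on cycles and
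divisors, we rely on de Jong's alterations, the hard Lefschetz
theorem, and the classical Theorems \ref{Murre} and \ref{Weil}. All of
these are also inputs of \cite{Vial}, and no result of that paper is
used.

Several ideas are borrowed. Section \ref{geom} is a condensed form of
\cite[\S\S1--2]{Vial}, which rests on Bloch--Srinivas \cite{BS} and on
observations of Kahn and Gorchinskiy. The vanishing of morphisms that
lower the weight is well known for motives of surfaces
\cite[7.3.10]{KMP}. It is applied to their direct summands in
\cite[\S3]{Vial}, following Gorchinskiy. Chow--K\"unneth projectors
arise as eigenprojectors of one correspondence in \cite{DM} and
\cite{NOY}, and a skew-symmetric grading operator is used in
cohomology in \cite{RM}. Encoding the splittings of a filtration by
semisimple operators is customary in Hodge theory \cite{CKS}. What we
add is the remark that such an operator can be carried from $N$ to a
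direct summand and symmetrised there, and that this suffices for the
theorem.

\paragraph{Notations.} From now on a variety is a smooth projective
$k$-scheme of pure dimension, possibly disconnected. We use Chow
motives \cite{Scholl} in the covariant convention of \cite{KMP}, so
that
$$\Hom\big(\h(V)(m),\h(V')(m')\big)=\CH_{\dim V+m-m'}(V\times V').$$
The motive $(V,p,m)$ has Chow groups $\CH_l=p_*\CH_{l-m}(V)$, homology
$H_i=p_*H_{i-2m}(V)$, and dual $(V,{}^tp,-\dim V-m)$. Homology is
$\ell$-adic homology over $\bar k$, with $\ell$ invertible in $k$, or
Betti homology if $k\subseteq\mathbf{C}$. A morphism and its twists
are given the same name. If an idempotent factors through a motive
$N$, its image is a direct summand of $N$. The graph of a morphism $g$
is $\Gamma_g$, and we have
$(g\times g')_*\gamma=\Gamma_{g'}\circ\gamma\circ{}^t\Gamma_g$ by
\cite[16.1.1]{Fulton}.

Extension of the base field is injective on rational Chow groups, and
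bijective if the extension is purely inseparable (see e.g.\
\cite[\S1]{VialAb}). Theorem \ref{main} over $k$ is therefore
equivalent to Theorem \ref{main} over the perfect closure of $k$, and
\emph{we assume that $k$ is perfect}. By de Jong \cite[4.1]{dJ}, every
integral projective $k$-scheme is then the image of a variety of the
same dimension.

\section{A geometric result on the diagonal}\label{geom}

Let $f:X\to S$ be as in Theorem \ref{main}. Put $d=\dim X$ and
$e=d-\dim S$, and let $h\in\CH^1(X)$ be the hyperplane class of a
projective embedding. Thus $L^r$ is the push-forward of $h^r$ along
the diagonal. It is a morphism $\h(X)\to\h(X)(r)$ which equals its own
transpose. If $\iota$ is the inclusion of a smooth linear section of
codimension $r$, then $L^r=\Gamma_\iota\circ{}^t\Gamma_\iota$.

We have $f_*(h^e)=n[S]$, where $n>0$ is the degree of the generic
fibre, and therefore
\begin{equation}\label{degree}
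  \Gamma_f\circ L^e\circ{}^t\Gamma_f=(f\times f)_*L^e=n\,\Delta_S.
\end{equation}
Set
$$\mu=\tfrac1n\,{}^t\Gamma_f\circ\Gamma_f:\h(X)(e)\to\h(X),\qquad
\alpha=L^e\circ\mu,\qquad\beta=\Delta_X-\alpha.$$
By \eqref{degree}, $\alpha$ and $\beta$ are idempotents. By
construction $\alpha$ factors through $\h(S)$, and
${}^t\alpha=\mu\circ L^e$ factors through $\h(S)(e)$.

\begin{proposition}\label{diagonal}
  There is a variety $Z$ of dimension $d-2$, possibly empty, such that
  $\beta$ factors through $\h(S)(e)\oplus\h(Z)(1)$. Consequently
  $\h(X)$ is a direct summand of
  \begin{equation}\label{N}
    N=\h(S)\oplus\h(S)(e)\oplus\h(Z)(1).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $U\subseteq S_\Omega$ be a dense open subset over which
  $f_\Omega$ is flat and all closed fibres have $\CH_0=\Q$. It is
  defined over a finitely generated extension $k'$ of $k$. Choose
  $x\in X(\Omega)$ generic over $k'$. Then $x$ lies over the generic
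  point of $X$, and $f(x)\in U$. If $F$ is the fibre through $x$, then
  $\alpha_*[x]=\frac1n\,h^e\cdot[F]$ is a zero-cycle on $F$, of degree
  one by \eqref{degree}. It is thus rationally equivalent to $[x]$,
  that is, $\beta_*[x]=0$. Now $\beta_*[x]$ is the image of $\beta$
  under
  $$\CH_d(X\times X)\longrightarrow\CH_0(X_{k(X)})
  \hookrightarrow\CH_0(X_\Omega),$$
  where the first map restricts to the generic point of the first
  factor. By the localisation sequence, $\beta$ is supported on
  $D\times X$ for some divisor $D$.

  Choose a variety $Y$ of dimension $d-1$ and a morphism $g:Y\to X$
  with image $D$. A proper surjection is surjective on rational Chow
  groups, so $\beta=(g\times\id)_*u=u\circ{}^t\Gamma_g$ for some
  $u\in\CH_d(Y\times X)$. Since $\Delta_X={}^t\alpha+{}^t\beta$, we get
  $$\beta=\beta\circ{}^t\alpha+\beta\circ{}^t\beta
  =\beta\circ{}^t\alpha
  +u\circ({}^t\Gamma_g\circ\Gamma_g)\circ{}^tu.$$
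  The first term factors through $\h(S)(e)$. In the second, the
  morphism ${}^t\Gamma_g\circ\Gamma_g:\h(Y)\to\h(Y)(1)$ is a cycle of
  dimension $d-2$ on $Y\times Y$. Applying de Jong's theorem to its
  components, we write it as
  $$\sum_r c_r\,(p_r,q_r)_*[Z_r]
  =\sum_r c_r\,\Gamma_{q_r}\circ{}^t\Gamma_{p_r},$$
  with $c_r\in\Q$, varieties $Z_r$ of dimension $d-2$, and morphisms
  $p_r,q_r:Z_r\to Y$. It therefore factors through $\h(Z)(1)$, where
  $Z=\coprod_r Z_r$. Finally, $\Delta_X=\alpha+\beta$ factors
  through~$N$.
\end{proof}

\section{Motives of curves and surfaces}\label{surf}

We recall two classical theorems. An \emph{Artin motive} is a direct
summand of the motive of a zero-dimensional variety.

\begin{theorem}[Murre \cite{Murre}; see {\cite[\S4]{Scholl}} and
  {\cite[\S7.2]{KMP}}]\label{Murre}
  Every variety $T$ of dimension $s\leq2$ has a self-dual Murre
  decomposition $\h(T)=\bigoplus_{i=0}^{2s}\h_i(T)$ in which $\h_0(T)$
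  is an Artin motive, $\h_1(T)$ is a direct summand of $\h_1(C)$ for
  some curve $C$, and $\h_{2s-i}(T)\simeq\h_i(T)(s-i)$ for
  $0\leq i\leq s$.
\end{theorem}

We fix such decompositions, compatibly with disjoint unions, and put
$\h_i(T)=0$ for $i\notin[0,2s]$.

\begin{theorem}\label{Weil}
  Let $M$ and $M'$ be both Artin motives, or both direct summands of
  the $\h_1$ of a curve. A morphism $M\to M'$ which is bijective on
  homology is an isomorphism.
\end{theorem}

Indeed, Artin motives embed fully faithfully into rational Galois
representations \cite[\S4.1]{Andre}. By Weil's theory of
correspondences, motives of the second kind embed fully faithfully
into abelian varieties up to isogeny \cite[3.3, 3.4]{Scholl}. Both
embeddings are compatible with homology, and a homomorphism of abelian
varieties which is bijective on $H_1$ is an isogeny.

The following terminology is adapted from \cite[\S6]{Vial}.

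\begin{definition}
  A motive is \emph{special of weight $w$} if it is a direct summand
  of a finite sum of motives $\h_i(T)(m)$ with $\dim T\leq2$ and
  $i+2m=w$. A \emph{special decomposition} of a motive $M$ is a finite
  decomposition $M=\bigoplus_wM_w$ with $M_w$ special of weight $w$.
  We then write $M_{\geq w}=\bigoplus_{v\geq w}M_v$, and we denote by
  $\theta_M$ the endomorphism of $M$ which is multiplication by $w$ on
  $M_w$.
\end{definition}

A special motive of weight $w$ has homology only in degree $w$. Hence
a special decomposition of the motive of a variety is a
Chow--K\"unneth decomposition. By Theorem \ref{Murre}, and because
$\h(P)(1)\simeq\h_2(P\times\mathbf{P}^2)$ when $\dim P=0$, a special
motive of weight $w$ is a direct summand of a single motive
\begin{equation}\label{middle}
  \h_s(T)(m),\qquad s=\dim T\in\{1,2\},\qquad s+2m=w.
\end{equation}

\begin{lemma}\label{vanishing}
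  If $M$ and $M'$ are special of weights $w>w'$, then $\Hom(M,M')=0$.
\end{lemma}

\begin{proof}
  We may take $M=(T,p,m)$ and $M'=(T',p',m')$ of the form
  \eqref{middle}, with $\dim T=s$ and $\dim T'=s'$. A morphism is a
  cycle $\gamma=p'\circ\gamma\circ p$ on $T\times T'$ of codimension
  $$c=s'+m'-m=\tfrac12(s+s'+w'-w)<2.$$
  To show that it vanishes we may work over $\bar k$. Since
  $w\neq w'$, it acts as zero on homology, so its class is zero. This
  settles the case $c\leq0$. If $c=1$, a non-zero multiple of $\gamma$
  is algebraically trivial. For connected $V$ and $V'$ we have
  $\Pic^0(V\times V')=\Pic^0(V)\times\Pic^0(V')$. Thus $\gamma$ is a
  sum of products $y\times y'$ in which $y$ or $y'$ has codimension
  zero. Now
  $$p'\circ(y\times y')\circ p=({}^tp)_*y\times p'_*y'.$$
  As $s,s'\geq1$, the projectors ${}^tp=p$ and $p'$ kill the homology
  of top degree, hence all cycles of codimension zero. So
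  $\gamma=p'\circ\gamma\circ p=0$.
\end{proof}

Let $\varphi:M\to M'$ be a morphism between motives with special
decompositions. By the lemma, $\varphi$ is triangular: it maps
$M_{\geq w}$ into $M'_{\geq w}$ for every $w$. Its diagonal blocks
$\varphi_w:M_w\to M'_w$ are therefore compatible with composition:
\begin{equation}\label{blocks}
  (\psi\circ\varphi)_w=\psi_w\circ\varphi_w.
\end{equation}

\section{Self-dual Chow--K\"unneth decompositions}\label{CK}

The following lemma produces all the projectors.

\begin{lemma}\label{key}
  Let $N=\bigoplus_{i=0}^{2d}N_i$ be a special decomposition, and let
  $a:M\to N$ and $b:N\to M$ satisfy $b\circ a=\id_M$. Put
  $$\theta=b\circ\theta_N\circ a,\qquad
  \pi_i=\prod_{0\leq j\leq2d,\ j\neq i}\frac{\theta-j}{i-j}
  \qquad(0\leq i\leq2d).$$
  Then the $\pi_i$ are mutually orthogonal idempotents with sum
  $\id_M$, and $\pi_i$ factors through $N_i$. In particular they
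  define a special decomposition of $M$.
\end{lemma}

\begin{proof}
  By Lemma \ref{vanishing}, $a\circ b$ preserves each $N_{\geq j}$.
  Hence $\tau_j=(\theta_N-j)\circ a\circ b$ maps $N_{\geq j}$ into
  $N_{\geq j+1}$. Since $\theta-j=b\circ(\theta_N-j)\circ a$, we have
  $$(\theta-j_1)\circ\cdots\circ(\theta-j_r)
  =b\circ\tau_{j_1}\circ\cdots\circ\tau_{j_r}\circ a$$
  for any indices $j_1,\ldots,j_r$. The composite
  $\tau_{2d}\circ\cdots\circ\tau_0$ maps $N$ into $N_{\geq2d+1}=0$, so
  $\prod_{j=0}^{2d}(\theta-j)=0$. The first assertion follows by
  Lagrange interpolation.

  Up to a non-zero scalar, $\pi_i$ equals
  $$b\circ(\tau_{2d}\circ\cdots\circ\tau_{i+1})
  \circ(\tau_{i-1}\circ\cdots\circ\tau_0)\circ a.$$
  The right-hand bracket maps $N$ into $N_i\oplus N_{\geq i+1}$, and
  the left-hand bracket kills $N_{\geq i+1}$. So $\pi_i$ factors
  through $N_i$.
\end{proof}

\begin{theorem}\label{thmCK}
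  Let $X$ be any variety of dimension $d$ such that $\h(X)$ is a
  direct summand of a finite sum
  $$N=\bigoplus_r\h(T_r)(m_r),\qquad
  \dim T_r\leq2,\quad 0\leq m_r\leq d-\dim T_r.$$
  Then $X$ has a self-dual Chow--K\"unneth decomposition $\{\pi_i\}$
  such that $\h_i(X):=(X,\pi_i,0)$ is a direct summand of
  $N_i=\bigoplus_r\h_{i-2m_r}(T_r)(m_r)$ for every $i$.
\end{theorem}

\begin{proof}
  Choose $a:\h(X)\to N$ and $b:N\to\h(X)$ with $b\circ a=\id$, and put
  $$N^*=N^\vee(d)=\bigoplus_r\h(T_r)(d-\dim T_r-m_r).$$
  Theorem \ref{Murre} gives $N$ and $N^*$ special decompositions with
  weights in $[0,2d]$. Because the decompositions of the $T_r$ are
  self-dual, the transpose of the projector onto $N_i$ is the
  projector onto $(N^*)_{2d-i}$. In other words
  $\theta_{N^*}=2d-{}^t\theta_N$. We apply Lemma \ref{key} to the
  morphisms
  $$\h(X)\xrightarrow{\ (a,\,{}^tb)\ }N\oplus N^*
  \xrightarrow{\ \frac12(b,\,{}^ta)\ }\h(X),$$
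  whose composite is $\frac12\big(b\circ a+{}^t(b\circ a)\big)=\id$.
  This gives a special decomposition $\{\pi_i\}$ of $\h(X)$. With
  $\theta_0=b\circ\theta_N\circ a$, the operator of the lemma is
  $$\theta=\tfrac12\big(\theta_0+{}^ta\circ\theta_{N^*}\circ{}^tb\big)
  =d+\tfrac12(\theta_0-{}^t\theta_0).$$
  Hence ${}^t\theta=2d-\theta$, and the formula for $\pi_i$ gives
  ${}^t\pi_i=\pi_{2d-i}$. Finally $b_i\circ a_i=\id$ by
  \eqref{blocks}, so $\h_i(X)$ is a direct summand of $N_i$.
\end{proof}

\section{The motivic Lefschetz conjecture for $X$}\label{Lef}

We return to $f:X\to S$ and to the notation of section \ref{geom}. As
$d\leq4$, we have $\dim Z\leq2$, so Theorem \ref{thmCK} applies to the
motive $N$ of \eqref{N}. Let $\{\pi_i\}$ be the resulting
decomposition.

\begin{theorem}\label{thmLef}
  For every $i<d$, the morphism
  $\lambda=\pi_i\circ L^{d-i}\circ\pi_{2d-i}:
  \h_{2d-i}(X)\to\h_i(X)(d-i)$ is an isomorphism.
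\end{theorem}

\begin{proof}
  The hard Lefschetz theorem \cite[4.1.1]{Deligne} says that $\lambda$
  is bijective on homology. If $i$ is odd, its source and target are
  special of the same odd weight, and we conclude by \eqref{middle}
  and Theorem \ref{Weil}. Since $\h_{2d-i}(X)=\h_i(X)^\vee(d)$, that
  theorem also applies whenever $N_i$, and hence $\h_i(X)$, is a twist
  of an Artin motive. This is the case for $i=0$.

  There remains $i=2$. Then $d\geq3$ and $e\geq1$, so the last two
  terms of
  $$N_2=\h_2(S)\oplus\h_{2-2e}(S)(e)\oplus\h_0(Z)(1)$$
  are Artin motives twisted by $1$. If $\dim S\leq1$, so is the first,
  and we are done.

  Suppose that $\dim S=2$, so that $e=d-2$. Then $\lambda$ is the
  diagonal block of weight $2d-2$ of $L^e:\h(X)\to\h(X)(e)$. Let $\nu$
  be the block of the same weight of $\mu:\h(X)(e)\to\h(X)$. By
  \eqref{blocks}, the blocks $\alpha_2$ and $\beta_2$ are
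  complementary idempotents of $\h_2(X)$, and
  $$\lambda\circ\nu=\alpha_2,\qquad
  \nu\circ\lambda=({}^t\alpha)_{2d-2}={}^t(\alpha_2).$$
  In particular $\alpha_2\circ\lambda=\lambda\circ{}^t(\alpha_2)$, so
  $\lambda$ is the direct sum of two morphisms
  $$\im{}^t(\alpha_2)\to(\im\alpha_2)(e)\qquad\text{and}\qquad
  \im{}^t(\beta_2)\to(\im\beta_2)(e).$$
  The first has an inverse induced by $\nu$. By Proposition
  \ref{diagonal} and \eqref{blocks}, $\beta_2$ factors through the
  last two terms of $N_2$, so $\im\beta_2\simeq A(1)$ for an Artin
  motive $A$. The second morphism thus has the form
  $A^\vee(d-1)\to A(d-1)$. It is bijective on homology, hence an
  isomorphism by Theorem \ref{Weil}.
\end{proof}

\section{Murre's conjectures for $X$}\label{BD}

\begin{proposition}\label{propBD}
  The decomposition of Theorem \ref{thmCK} satisfies \textup{(B)} and
  \textup{(D)}.
\end{proposition}

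\begin{proof}
  The group $\CH_l(\h_i(X))$ embeds, compatibly with cycle classes, in
  $$\CH_l(N_i)=\bigoplus_r\CH_{l-m_r}\big(\h_{i-2m_r}(T_r)\big).$$
  By (B) for $T_r$, the $r$-th term vanishes unless
  $2l\leq i\leq l+m_r+\dim T_r$. Since $m_r+\dim T_r\leq d$, this
  proves (B) for $X$. By (D) for the $T_r$, the cycle class map is
  injective on $\CH_l(N_{2l})$, hence on $\CH_l(\h_{2l}(X))$. A cycle
  $z\in\CH_l(X)$ has the same class as $(\pi_{2l})_*z$, so (D) for $X$
  follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Proposition \ref{diagonal} and Theorem \ref{thmCK} give a self-dual
  Chow--K\"unneth decomposition of $X$ over $k$. It is a Murre
  decomposition by Proposition \ref{propBD}, and it satisfies the
  motivic Lefschetz conjecture by Theorem \ref{thmLef}. Passing to
  homology gives the Lefschetz standard conjecture.
\end{proof}

\begin{remark}
  The fibration is needed only for the Lefschetz isomorphisms. Let $X$
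  be irreducible of dimension $3$ or $4$, and suppose that
  $\CH_0(W_\Omega)\to\CH_0(X_\Omega)$ is onto for some closed subset
  $W\subset X$ of pure dimension $2$. Then
  $\CH_0((X\setminus W)_{k(X)})=0$, and localisation gives
  $\Delta_X=\alpha+\beta$ with $\alpha$ supported on $X\times W$ and
  $\beta$ supported on $D\times X$ for a divisor $D$. If $S$ is a
  smooth projective surface mapping onto $W$, then $\alpha$ factors
  through $\h(S)$ and ${}^t\alpha$ through $\h(S)(d-2)$. The second
  paragraph of the proof of Proposition \ref{diagonal} uses nothing
  more. So $X$ has a self-dual Murre decomposition, by Theorem
  \ref{thmCK} and Proposition \ref{propBD}.
\end{remark}

\end{document}
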